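# Clifford Porter–Thomas Statistics at Logarithmic Depth on Any Connected Layout

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that random circuits of two-qubit real Clifford gates reach the orthogonal Clifford Porter–Thomas distribution, in total variation, at depth $O(\log N)$ on every connected graph of bounded degree. This order is optimal. Convergence at logarithmic depth was previously established for architectures with large gates, and only observed numerically for brickwork circuits. The main tool is a general criterion: in a Clifford circuit, the collision probability controls the entire output distribution. The result extends to inputs with an arbitrary resource state on $r$ qubits, provided $2^r\ll N$. One imaginary qubit then gives unitary Clifford statistics, and a number of magic states that diverges arbitrarily slowly gives Haar statistics.

## Introduction

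Random Clifford circuits are among the few models of scrambling that can be both simulated efficiently and run fault tolerantly. Their output statistics differ from those of Haar-random states, and the difference is removed by supplying magic. For complex Clifford gates the limiting law is the Clifford Porter–Thomas (CPT) distribution [2]. Magni, Heinrich, Leone and Turkeshi [1] identified its real counterpart, the orthogonal Clifford Porter–Thomas (OCPT) distribution, and showed how magic and imaginarity change it.

The analytical results on shallow Clifford circuits concern random matrix product states and glued circuits, whose gates act on $\Omega(\log N)$ qubits [1–4]. For two-qubit gates, the evidence is numerical and one-dimensional [1,2]. More is known for Haar-random unitary gates. They anticoncentrate and form designs at logarithmic depth in several geometries [6–8], and their Porter–Thomas law has been proved at polynomial depth [9]. Those results do not determine the Clifford laws, which depart from Haar beyond the third moment. We therefore ask three questions: *(i) How much of the output distribution is fixed by the collision probability? (ii) At what depth do two-qubit gates reach the OCPT law, and in which geometries? (iii) Does the hierarchy of doping resources survive in such circuits?*

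We answer them with two-replica averages only, and Table I summarizes the outcome. We use Stein's exchangeable pairs, whose role for rank statistics over finite fields goes back to Fulman and Goldstein [10]. The undoped limit law and its birth–death chain also occur in the theory of Selmer groups [11]. Our depth bound adapts Li's Markov chain on partitions [7] to real gates. The criterion is similar in spirit to Ref. [12], where anticoncentration is shown to imply a state 2-design.

| Resource | Amount | Limit law | Convergence |
|---|---|---|---|
| none | $r=0$ | OCPT | total variation $O(N^{-1/2})$ |
| $\lvert\pm i\rangle$ | $r=1$ | CPT | total variation $O(N^{-1/2})$ |
| $\lvert H\rangle^{\otimes r}$ | $r\to\infty$, $2^r/N\to0$ | real Porter–Thomas | Kolmogorov distance |
| $\lvert T\rangle^{\otimes r}$ | $r\to\infty$, $2^r/N\to0$ | complex Porter–Thomas | Kolmogorov distance |

*Table I. Output statistics of two-qubit real Clifford circuits of depth $O(\log N)$ on any connected graph of bounded degree.*

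## Methods

We take $N\ge2$ qubits and $d=2^N$. The circuit $C$ is a product of independent gates, each uniform in the real Clifford group of a prescribed set of qubits. Every qubit is acted on at least once. The input is $|\chi\rangle\otimes|0\rangle^{\otimes N-r}$, where $\chi$ is any state on a set $R$ of $r$ qubits. We study

$$w_{\mathbf y}=d\,|\langle\mathbf y|C|\chi,\mathbf 0\rangle|^2 .$$

The *overlap distribution* is the law of $w_{\mathbf y}$ for random $C$ and uniform $\mathbf y$. Anticoncentration is measured on the undoped circuit, through

$$I_2=\mathbb E\sum_{\mathbf y}|\langle\mathbf y|C|\mathbf 0\rangle|^4=\frac{3}{d+2}(1+\varepsilon).\tag{1}$$

A global real Clifford gate has $\varepsilon=0$.

*Stabilizer geometry.*— We regard Pauli strings modulo phases as vectors in $\mathbb F_2^{2N}$. A string is *singular* if it has an even number of $Y$ factors. A *real Lagrangian* is an $N$-dimensional space of singular strings. We use three standard facts [13,14].

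* **(F1)** Each hyperplane of a real Lagrangian $\Lambda$ lies in exactly one other real Lagrangian $\Lambda'$, called a neighbor. For every real Lagrangian $M$, the difference $\dim(\Lambda\cap M)-\dim(\Lambda'\cap M)$ is odd.
* **(F2)** The real Clifford group is transitive on the $(d-1)(d+2)/2$ nonzero singular strings.
* **(F3)** On $r\ge1$ qubits, the neighbor graph is connected and has eigenvalues $2^{r-j}-2^j$, $0\le j\le r$.

Let $\Lambda$ be the real Lagrangian generated by the strings $C^TZ_iC$. Let $S$ be generated by the $Z_i$ with $i\notin R$, and let $W$ be the space of strings commuting with $S$. Define

$$K=\Lambda\cap W,\qquad n=\dim(\Lambda\cap S),\qquad \varphi=\{u|_R:u\in K\}.$$

Then $\dim K=n+r$, and $\varphi$ is a real Lagrangian on $R$. For $r=0$, the participation entropy of the output is $N-n$.

The pair $(n,\varphi)$ fixes the histogram of the $w_{\mathbf y}$. To see this, project the qubits outside $R$ onto $|\mathbf 0\rangle$ in $C^T|\mathbf y\rangle\langle\mathbf y|C$. This leaves $d^{-1}\sum_{u\in K}\pm u|_R$, and the signs run uniformly over all consistent assignments as $\mathbf y$ varies. The sum vanishes unless the signs are trivial on $\Lambda\cap S$. Writing $|\varphi_s\rangle$ for the $2^r$ joint eigenstates of $\varphi$, we obtain

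$$w_{\mathbf y}=\begin{cases}2^{n+r}|\langle\varphi_s|\chi\rangle|^2&\text{on a fraction }2^{-n-r}\text{ of the }\mathbf y,\text{ for each }s,\\ 0&\text{on the remaining fraction }1-2^{-n}.\end{cases}\tag{2}$$

*Two replicas.*— For a set $B$ of qubits, let $d_B=2^{|B|}$ and let $\Pi_B=\mathbb E\,U^{\otimes4}$, averaged over real Cliffords $U$ on $B$. We write $\Pi$ when $B$ contains all qubits. This group is an orthogonal 2-design [15], so $\Pi_B$ projects onto the span of three unit product vectors $|\sigma\rangle_B$, $\sigma=1,2,3$. On each qubit they vectorize $\mathbb 1/2$, $\mathrm{SWAP}/2$ and the partial transpose of $\mathrm{SWAP}/2$. Distinct ones have overlap $1/d_B$.

A *coloring* $\tau$ assigns one of these vectors to each qubit. If color $\sigma$ occurs $N_\sigma$ times in $B$, inverting the Gram matrix gives

$$\Pi_B|\tau\rangle=\sum_\sigma a_\sigma|\sigma\rangle_B,\qquad a_\sigma=\frac{2^{N_\sigma}-\kappa/(d_B+2)}{d_B-1},\qquad\kappa=\sum_\sigma2^{N_\sigma}.\tag{3}$$

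Since $\kappa\le d_B+2$, all $a_\sigma$ are nonnegative. Their sum is $\kappa/(d_B+2)$, which is at most $5/6$ unless $\tau$ is constant.

## Results

Using the $q$-Pochhammer symbol, define the probability distributions

$$\pi_r(n)=\frac{2^{-nr-n(n-1)/2}}{(-2^{-r};\frac12)_\infty\,(\frac12;\frac12)_n},\qquad \frac{\pi_r(n+1)}{\pi_r(n)}=\frac{2^{-n-r}}{1-2^{-n-1}}.\tag{4}$$

Here $\pi_0$ is the OCPT distribution and $\pi_1$ is the CPT distribution [1,2]. Let $\mu$ be the law of $(n,\varphi)$. Let $\mu_r$ be the law in which $n\sim\pi_r$ and $\varphi$ is independent and uniform.

**Theorem 1.** *For every layout and all gate sizes,*

$$d_{\rm TV}(\mu,\mu_r)\le10\cdot2^{r/2}\sqrt{2/N+162\,\varepsilon}.$$

By Eq. (2), the same bound holds for the overlap distribution and for the law of the whole histogram, whatever the state $\chi$.

*Proof.* Choose a qubit $i$ uniformly and apply a Hadamard gate $H_i$ to the output. The last gate on $i$ absorbs $H_i$, and $H_i^2=\mathbb 1$. Hence $(C,H_iC)$ has the same law as $(H_iC,C)$. Primes below refer to $H_iC$.

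*Step 1: the possible moves.* For $u\in\Lambda$, let $\ell_i(u)\in\mathbb F_2$ record whether $CuC^T$ has a $Z$ at site $i$. Then $\Lambda$ and $\Lambda'$ are neighbors sharing the hyperplane $\Lambda_0=\ker\ell_i$. Put $M=S\oplus\varphi$, so that

$$\dim(\Lambda\cap M)=n+r,\qquad\dim(\Lambda'\cap M)=n'+\dim(\varphi\cap\varphi').$$

There are three cases.

(a) *$\ell_i$ is nonzero on $\Lambda\cap S$.* An element of $(\Lambda\cap S)\setminus\Lambda_0$ anticommutes with all of $\Lambda'\setminus\Lambda_0$. Thus $K'=K\cap\Lambda_0$, and $(n',\varphi')=(n-1,\varphi)$.

(b) *$\ell_i$ vanishes on $K$.* Then $K\subseteq K'$ with codimension at most one, so $\varphi'=\varphi$. By (F1), $n'=n+1$.

(c) *$\ell_i$ vanishes on $\Lambda\cap S$ but not on $K$.* Then $n'\ge n$. If $n'>n$, case (a) with $\Lambda$ and $\Lambda'$ exchanged would give $K\subseteq\Lambda_0$, a contradiction. So $n'=n$. The functional $\ell_i$ descends to $\varphi$, and its kernel there lies in $\varphi'$. By (F1), $\varphi'\ne\varphi$, so $\varphi'$ is the neighbor through that kernel.

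The move is therefore determined by $\ell_i|_K$. If this functional were uniform on the dual space $K^*$, the transition probabilities $p(\xi,\xi')$ between states $\xi=(n,\varphi)$ would be:

* $1-2^{-n}$ to $(n-1,\varphi)$;
* $2^{-n-r}$ to $(n+1,\varphi)$;
* $2^{-n-r}$ to each $(n,\varphi')$ with $\varphi'$ a neighbor of $\varphi$.

*Step 2: approximate detailed balance.* Given $C$, the law of $\ell_i|_K$ has Fourier coefficients

$$\beta(u)=\frac1N\sum_i(-1)^{\ell_i(u)},\qquad u\in K.$$

By Cauchy–Schwarz and Parseval, its mean $\ell^1$ distance from uniform is at most $\sqrt D$, where

$$D=\mathbb E\sum_{u\in K\setminus\{0\}}\beta(u)^2\le2^r\left(\frac2N+162\,\varepsilon\right).\tag{5}$$

The inequality in Eq. (5) is proved in the End Matter. The joint law of $(\xi,\xi')$ is symmetric, and it is within $\sqrt D$ of $\mu(\xi)p(\xi,\xi')$ in $\ell^1$. Summing over unordered pairs,

$$\sum_{\{\xi,\xi'\}}\big|\mu(\xi)p(\xi,\xi')-\mu(\xi')p(\xi',\xi)\big|\le\sqrt D.\tag{6}$$

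Let $\delta_1$ be the part of this sum from moves that change $n$. Let $\delta_2$ be the part from moves that change $\varphi$ at $n=0$.

*Step 3: solving the balance equations.* Put $\Delta_n(\varphi)=\mu(n,\varphi)-\mu(0,\varphi)\pi_r(n)/\pi_r(0)$. Then $\Delta_0=0$ and

$$\Delta_{n+1}=\frac{\pi_r(n+1)}{\pi_r(n)}\Delta_n+\frac{e_n}{1-2^{-n-1}},\qquad\sum_{n,\varphi}|e_n(\varphi)|=\delta_1,$$

where $e_n(\varphi)=(1-2^{-n-1})\mu(n+1,\varphi)-2^{-n-r}\mu(n,\varphi)$. The ratio in Eq. (4) is at most $2/3$ for $n=1$ and at most $2/7$ for $n\ge2$. Therefore

$$\sum_{n,\varphi}|\Delta_n(\varphi)|\le2\Big(1+\frac{2/3}{1-2/7}\Big)\delta_1\le4\delta_1.\tag{7}$$

For $r\ge1$, the neighbor graph has spectral gap $2^{r-1}+1$ by (F3). Hence at least $2^{r-1}|A||A^c|/(|A|+|A^c|)$ edges leave any vertex set $A$. Apply this to the level sets of $f=\mu(0,\cdot)$, whose mean is $\bar f$. This gives

$$\sum_\varphi|f(\varphi)-\bar f|\le2^{2-r}\sum_{\{\varphi,\varphi'\}\text{ edge}}|f(\varphi)-f(\varphi')|=4\delta_2 .$$

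Also $1/\pi_r(0)<5/2$ for $r\ge1$. For $r=0$ there is only one $\varphi$, and this estimate is not needed.

It follows that $\|\mu-c\mu_r\|_1\le4\delta_1+10\delta_2\le10\sqrt D$ for some $c\ge0$. This norm bounds $d_{\rm TV}(\mu,\mu_r)$: use $\sum(\mu-\mu_r)_+$ if $c\le1$, and $\sum(\mu_r-\mu)_+$ otherwise. ∎

We next bound $\varepsilon$ for two-qubit gates. A *round* is a stretch of consecutive gates whose supports form a connected graph on all $N$ qubits. Different rounds may use different graphs.

**Theorem 2.** *A circuit of two-qubit real Clifford gates consisting of $2m$ rounds satisfies*

$$\varepsilon\le\exp\big(2Ne^{-m/300}\big)-1 .$$

*Proof.* For a partition of the qubits, write $\Pi_{B|B'|\cdots}=\Pi_B\Pi_{B'}\cdots$. A gate inside a block leaves this projector unchanged. Now let a gate $e=\{i,j\}$ *cross* two blocks, with $i\in B$ and $j\in B'$. We prove two operator inequalities in the End Matter. If $|B|,|B'|\ge2$, then

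$$\Pi_e\Pi_{B|B'}\Pi_e\preceq0.14\,\Pi_{B\cup B'}+0.41\big(\Pi_{B+j|B'-j}+\Pi_{B-i|B'+i}\big)+0.04\,\Pi_{B-i|e|B'-j}.\tag{8}$$

If $|B|=1$, and symmetrically if $|B'|=1$, then

$$\Pi_e\Pi_{B|B'}\Pi_e\preceq\tfrac12\Pi_{B\cup B'}+\tfrac12\Pi_{e|B'-j}.\tag{9}$$

The coefficients sum to one, so they define a Markov chain on partitions. Let $b$ be the number of blocks. For $1\le z\le3$, a crossing gate multiplies $z^b$ on average by at most $\lambda=1-(z-1)/150$. Indeed,

$$\frac{0.14}z+0.82+0.04z=1-(z-1)\Big(\frac{0.14}{z}-0.04\Big)\le\lambda,$$

and Eq. (9) gives a smaller factor.

Suppose a round starts with $b\ge2$ blocks. A block stays intact until a crossing gate touches it, and connectivity forces this to happen during the round. So there are at least $b/2$ crossings. The quantity $z^b\lambda^{-\#\text{crossings}}$ is a supermartingale. The number $b'$ of blocks after the round therefore obeys

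$$\mathbb E\,z^{b'-1}\le(z\sqrt\lambda)^{b-1}\le\Big[1+\tfrac{299}{300}(z-1)\Big]^{b-1}.$$

This also holds for $b=1$, which is absorbing. Starting from singletons and iterating over $m$ rounds gives

$$\mathbb E\,3^{b-1}\le\exp(2Ne^{-m/300}).$$

Let $\mathsf M_1$ and $\mathsf M_2$ be the ordered products of gate projectors for the two halves of the circuit. Let $|o\rangle=|\mathbf 0\rangle^{\otimes4}$. Since $\langle o|\Pi_B|o\rangle=3/[d_B(d_B+2)]$, a partition with $b$ blocks has expectation at most $3^{b-1}\langle o|\Pi|o\rangle$ in $|o\rangle$.

The singleton projector can be inserted in the middle of $\mathsf M_1^T\mathsf M_1$ without changing it. Applying Eqs. (8) and (9) from the middle outwards yields

$$\|(1-\Pi)\mathsf M_1|o\rangle\|^2\le\langle o|\Pi|o\rangle\,\big(\mathbb E\,3^{b-1}-1\big).$$

The same bound holds for $\mathsf M_2^T$. Finally, $\varepsilon\langle o|\Pi|o\rangle=\langle o|\mathsf M_2(1-\Pi)\mathsf M_1|o\rangle$, and Cauchy–Schwarz completes the proof. ∎

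**Corollary 3.** *After $2\lceil300\ln(2N^2)\rceil$ or more rounds,*

$$d_{\rm TV}(\mu,\mu_r)\le200\sqrt{2^r/N}.$$

*Conversely, fix $\eta>0$ and let $r\le N/2$. On any layout of two-qubit gates with depth $t\le(1-\eta)\log_9N$, the distance tends to one.*

A connected graph of maximum degree $\Delta$ admits rounds of depth $\Delta+1$, by edge coloring. The convergence depth is thus $\Theta(\log N)$ on all such graphs with $\Delta$ bounded. This includes brickwork circuits in every fixed dimension, with open or periodic boundaries.

*Proof.* Theorem 2 gives $\varepsilon\le2/N$, and Theorem 1 gives the upper bound.

For the converse, let $E_i$ be the event that every gate on a qubit $i\notin R$ fixes $Z_i$ up to sign. By (F2), $\Pr(E_i)\ge9^{-t}$. On this event $Z_i\in\Lambda\cap S$, so $n\ge X=\sum_i\mathbf 1_{E_i}$. We have $\mathbb EX\ge N^\eta/2$. Each $E_i$ is independent of all but at most $t$ of the others, so $\operatorname{Var}X\le(t+1)\mathbb EX$. By Chebyshev's inequality, $n\to\infty$ in probability. The laws $\pi_r$ are uniformly tight, so the distance tends to one. ∎

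*Doping.*— For $r=0$, Corollary 3 gives the OCPT law. For $\chi=|\pm i\rangle$, every real state has $|\langle\varphi_s|\chi\rangle|^2=1/2$. Equation (2) then gives $w_{\mathbf y}=2^n$ on a fraction $2^{-n}$ of the outcomes, with $n\sim\pi_1$ in the limit. This is exactly the CPT law.

For magic we take the states of Ref. [1],

$$|H\rangle=\cos\tfrac\pi8|0\rangle+\sin\tfrac\pi8|1\rangle,\qquad|T\rangle=\cos\tfrac\pi8|0\rangle+i\sin\tfrac\pi8|1\rangle.$$

**Corollary 4.** *Take the number of rounds in Corollary 3, and let $2^r/N\to0$. For $\chi=|H\rangle^{\otimes r}$, the overlap distribution converges in Kolmogorov distance to $e^{-w/2}/\sqrt{2\pi w}$ if and only if $r\to\infty$. For $\chi=|T\rangle^{\otimes r}$, the same holds with limit $e^{-w}$.*

The proof is in the End Matter. It also shows that any fixed accuracy is reached with $r$ independent of $N$. Magic counts independent of system size were known for designs built from large Clifford gates [4,5].

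*Complex gates.*— The criterion has a unitary version, also proved in the End Matter.

**Theorem 5.** *For any undoped circuit of independent uniform complex Clifford gates touching every qubit, with $I_2=2(1+\varepsilon)/(d+1)$,*

$$d_{\rm TV}(\operatorname{law}(n),\pi_1)\le4\sqrt{1/N+8\varepsilon}.$$

For the ring brickwork of depth $t$, Theorem 1 of Ref. [6] gives $\varepsilon\le(e-1)N(4/5)^{t-1}$ whenever this bound is at most one. It applies here because Clifford gates form a 2-design. The CPT law therefore holds once $t-\log_{5/4}N\to\infty$. This proves the convergence at logarithmic depth observed numerically in Ref. [2].

## Discussion

The OCPT law and the doping hierarchy of Ref. [1] require neither large gates nor a particular geometry. Logarithmically many connected rounds of two-qubit gates are enough, and the order of the depth cannot be reduced. For other layouts, Theorems 1 and 5 reduce convergence of the full distribution to a calculation of $I_2$.

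The results have three limits. First, total variation controls the law of the inverse participation ratios of individual circuits. It does not control their ensemble averages of order $k\ge3$, which are sensitive to rare events, so we make no claim about higher designs. Second, our error bound stops improving at $\sqrt{2^r/N}$, and the constants are not optimized. Third, we do not prove the Poisson form fitted in Ref. [1] to brickwork circuits before convergence.

---

# End Matter

## Proof of the bias bound, Eq. (5)

For $v,s\in\mathbb F_2^N$, let $Z_v=\prod_iZ_i^{v_i}$ and

$$\Gamma(s)=\sum_v(-1)^{v\cdot s}\Pr(C^TZ_vC\in W).$$

Then $D=N^{-2}\sum_{i,j}\Gamma(\mathbf e_i+\mathbf e_j)-1$, where $\mathbf e_i$ are the unit vectors. A bar will denote the value for a global real Clifford gate.

The space $W$ contains $d(2^r+1)/2$ singular strings. Also $\sum_{v\ne0}(1-2|v|/N)^2=d/N-1$. By (F2),

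$$\bar D\le\frac{d(2^r+1)}{(d-1)(d+2)}\cdot\frac dN\le\frac{2^r+1}N.\tag{10}$$

To compare $\Gamma$ with $\bar\Gamma$, let $\Omega$ be the two-replica product operator equal to $\mathrm{SWAP}/2$ on each qubit of $R$ and to $|00\rangle\langle00|$ elsewhere. For a Hermitian Pauli string $u$, we have $\operatorname{tr}[\Omega\,u^{\otimes2}]=\mathbf 1[u\in W]$. For a coloring $\tau$,

$$d\langle\Omega|\tau\rangle=2^{\#\{i\in R:\,\tau_i=2\}}.$$

Put $O_s=\bigotimes_i(\mathbb 1\otimes\mathbb 1+(-1)^{s_i}Z\otimes Z)$. Let $\mathsf M$ be the product of gate projectors, with the last gate acting first. Then

$$\Gamma(s)-\bar\Gamma(s)=\langle\Omega|(1-\Pi)\mathsf M|O_s\rangle .$$

We may first apply all single-qubit projectors to $O_s$. A factor with $s_i=0$ becomes $|1\rangle+|2\rangle+|3\rangle$. A factor with $s_i=1$ becomes $3|1\rangle-|2\rangle-|3\rangle$. Each gate then acts with the nonnegative weights of Eq. (3). Hence

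$$\mathsf M|O_s\rangle=\sum_\tau m_s(\tau)|\tau\rangle,\qquad|m_s(\tau)|\le9m_0(\tau)\quad\text{for }|s|\le2.$$

Let $h_r(\tau)=d\langle\Omega|(1-\Pi)|\tau\rangle$, which vanishes on constant colorings. On any other coloring, Eq. (3) gives $h_0\ge1/6$. It also shows that $h_r$ is a difference of two numbers in $[0,2^r]$. Thus $|h_r|\le6\cdot2^rh_0$.

For $r=0$, we have $\Gamma(0)=\mathbb E\,2^n=dI_2$. Therefore

$$0\le d^{-1}\sum_\tau m_0(\tau)h_0(\tau)=\frac{3d\,\varepsilon}{d+2}\le3\varepsilon.$$

Combining these bounds gives $|\Gamma(s)-\bar\Gamma(s)|\le9\cdot6\cdot3\cdot2^r\varepsilon$ for $|s|\le2$. Together with Eq. (10), this proves Eq. (5). ∎

## Proof of the gate inequalities, Eqs. (8) and (9)

Put $x=1/d_B$, $y=1/d_{B'}$ and $\Pi_*=\Pi_{B\cup B'}$. The range of $\Pi_*$ lies in the range of every projector involved. Every vector in the range of $\Pi_{B|B'}-\Pi_*$ has the form

$$v_0=(1-\Pi_*)\sum_{\sigma\ne\tau}c_{\sigma\tau}|\sigma\rangle_B|\tau\rangle_{B'},\qquad c\in\mathbb R^6,$$

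where $\sigma$ and $\tau$ now denote single colors. Define $v_1$ and $v_2$ with the same coefficients, on the partitions $B+j|B'-j$ and $B-i|B'+i$. Define $v_3$ likewise from the vectors $|\sigma\rangle_{B-i}|\rho\rangle_e|\tau\rangle_{B'-j}$, where $\rho$ is the third color. Equation (3) gives

$$\Pi_ev_0=\tfrac7{18}(v_1+v_2)+\tfrac1{18}v_3.\tag{11}$$

*Norms of $v_0,v_1,v_2$.*— Let $g_x$ be the $3\times3$ matrix with diagonal entries $1$ and off-diagonal entries $x$. Its eigenvalues are $1+2x$ and $1-x$. The number $\|v_0\|^2$ is the minimum of the quadratic form $g_x\otimes g_y$ over all extensions of $c$ to the entries $\sigma=\tau$. In particular,

$$\|v_0\|^2\ge(1-x)(1-y)\|c\|^2.\tag{12}$$

The forms for $v_1$ and $v_2$ are $g_{x/2}\otimes g_{2y}$ and $g_{2x}\otimes g_{y/2}$. All these matrices share an eigenbasis. In it,

$$g_{x/2}=(1-\theta)g_x,\qquad g_{2x}=(1+2\theta)g_x,\qquad\theta\in\Big\{\frac{x}{1+2x},\,-\frac{x}{2-2x}\Big\}.$$

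Let $\theta'$ be the corresponding parameter for $y$. If $x,y\le1/4$, then $|\theta|,|\theta'|\le1/6$, and

$$(1-\theta)(1+2\theta')+(1+2\theta)(1-\theta')=2+\theta+\theta'-4\theta\theta'\le\tfrac{20}9.$$

Evaluating both forms on the extension that minimizes $g_x\otimes g_y$ gives

$$\|v_1\|^2+\|v_2\|^2\le\tfrac{20}9\|v_0\|^2.\tag{13}$$

*Norm of $v_3$.*— Dropping the factor $1-\Pi_*$ gives $\|v_3\|^2\le c^TGc$. Each row of the Gram matrix $G$ consists of the entries

$$1,\quad x/2,\quad y/2,\quad4xy,\quad xy,\quad xy.$$

Both $G$ and the form $\|v_0\|^2$ are invariant under relabeling the colors. So constant vectors $c$ and zero-sum vectors $c$ can be treated separately. Let $x,y\le1/4$.

For constant $c$, the eigenvalue of $G$ is its row sum, $1+(x+y)/2+6xy\le13/8$. In this case $v_0$ is proportional to $\sum_{\sigma,\tau}|\sigma\rangle_B|\tau\rangle_{B'}$ minus its projection onto $\sum_\sigma|\sigma\rangle_{B\cup B'}$. Computing the norm gives

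$$\frac{\|v_0\|^2}{\|c\|^2}=\frac{(1+2x)(1-x)(1+2y)(1-y)}{1+2xy}\ge\frac89 .$$

For zero-sum $c$, we may subtract $xy$ from every entry of $G$. The result is a symmetric matrix with nonnegative entries and row sum $1+(x+y)/2\le5/4$. Equation (12) gives $\|v_0\|^2\ge\frac9{16}\|c\|^2$.

In both cases,

$$\|v_3\|^2\le\tfrac{20}9\|v_0\|^2.\tag{14}$$

*Conclusion for $|B|,|B'|\ge2$.*— Let $Q_1,Q_2,Q_3$ be the last three projectors in Eq. (8), each with $\Pi_*$ subtracted. Then $Q_av_a=v_a$. Put $Q=0.41(Q_1+Q_2)+0.04\,Q_3$. For any vector $f$, Cauchy–Schwarz and Eqs. (11), (13) and (14) give

$$|\langle f|\Pi_e|v_0\rangle|^2\le\langle f|Q|f\rangle\cdot\frac{20}{9\cdot324}\Big(\frac{49}{0.41}+\frac1{0.04}\Big)\|v_0\|^2 .$$

The numerical factor is less than $0.992$. Maximizing over unit vectors $v_0$ yields $\Pi_e(\Pi_{B|B'}-\Pi_*)\Pi_e\preceq Q$. Adding $\Pi_*$ gives Eq. (8).

*Conclusion for $|B|=1$.*— If also $|B'|=1$, both sides of Eq. (9) equal $\Pi_e$. Otherwise $x=1/2$ and $y\le1/4$. Now $v_2=0$, while $v_1$ and $v_3$ lie in the range of $\Pi_{e|B'-j}-\Pi_*$.

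The eigenvalue comparison gives $\|v_1\|^2\le\frac32\cdot\frac43\|v_0\|^2=2\|v_0\|^2$. The row sum of $G$ is at most $17/8$, so Eq. (12) gives $\|v_3\|^2\le\frac{17}3\|v_0\|^2$. Hence

$$\|\Pi_ev_0\|\le\frac{7\sqrt2+\sqrt{17/3}}{18}\|v_0\|\le\frac{\|v_0\|}{\sqrt2},$$

which proves Eq. (9). ∎

## Magic doping: proof of Corollary 4

By Corollary 3, it suffices to study Eq. (2) under $\mu_r$. There $\varphi_s$ is a uniformly random real stabilizer state, independent of $n$. The normalization in Eq. (4) is Euler's identity, which also gives

$$\mathbb E\,2^{(k-1)n}=\prod_{j=1}^{k-1}(1+2^{j-r}).$$

For $r\ge k-1$, the moments of a uniform real stabilizer state are [1,13]

$$\mathbb E\,|\varphi_s\rangle^{\otimes2k}=\frac{\sum_{\mathcal T}|\mathcal T\rangle^{\otimes r}}{2^r\prod_{j=1}^{k-1}(2^r+2^j)},\qquad|\mathcal T\rangle=\sum_{c\in\mathcal T}|c\rangle,$$

where $\mathcal T$ runs over the binary self-dual codes of length $2k$. For $\chi=\psi^{\otimes r}$, the products cancel and

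$$\mathbb E\,w^k=\sum_{\mathcal T}\zeta_{\mathcal T}^{\,r},\qquad\zeta_{\mathcal T}=\langle\mathcal T|\psi^{\otimes k}\otimes\bar\psi^{\otimes k}\rangle .$$

These are the real stabilizer purities of Ref. [1]. We identify the surviving terms directly.

After reordering coordinates, $\mathcal T=\{(a,Oa):a\in\mathbb F_2^k\}$ with $O^TO=\mathbb 1$. The function $F(a)=\cos^{k-|a|}(\pi/8)\sin^{|a|}(\pi/8)$ has unit $\ell^2$ norm, so

$$|\zeta_{\mathcal T}|\le\sum_aF(a)F(Oa)\le1.$$

Equality forces $O$ to preserve Hamming weight. Then $O$ is a permutation and $\mathcal T$ is a pairing of the $2k$ coordinates.

Each pair contributes $1$, $\psi^T\psi$ or its conjugate. We have $\psi^T\psi=1$ for $|H\rangle$ and $\psi^T\psi=1/\sqrt2$ for $|T\rangle$. As $r\to\infty$, the moments therefore tend to $(2k-1)!!$ and $k!$, respectively. These moments determine the two Porter–Thomas laws. Their distribution functions are continuous, so convergence holds in Kolmogorov distance.

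Conversely, under $\mu_r$ we have $\Pr(w=0)\ge\pi_r(1)/2=2^{-r}\pi_r(0)\ge2^{-r}/5$. This atom prevents convergence along any subsequence with bounded $r$. ∎

## Complex gates: proof of Theorem 5

Now $r=0$, $\Lambda$ is generated by the strings $C^\dagger Z_iC$, and $K=\Lambda\cap S$. Replace $H_i$ by a fair choice between the Clifford involutions $(X_i+Z_i)/\sqrt2$ and $(Y_i+Z_i)/\sqrt2$. The pair of circuits is again exchangeable. The two choices produce the two other maximal commuting spaces containing $\Lambda_0$.

If $\ell_i|_K\ne0$, case (a) gives $n'=n-1$ for both choices. If $\ell_i|_K=0$, the strings of $S$ commuting with $\Lambda_0$ form a space of dimension $n+1$ containing $K$. Its additional coset lies in exactly one of the two new spaces. Thus one choice raises $n$ and the other leaves it unchanged.

For a uniform functional, the down and up probabilities are $1-2^{-n}$ and $2^{-n-1}$. These satisfy detailed balance for $\pi_1$. Equations (6) and (7) then bound the total variation distance by $4\sqrt D$.

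In the replica calculation only colors $1$ and $2$ occur. Equation (3) holds with $d_B+1$ in place of $d_B+2$. Its weights are again nonnegative with sum at most one, so $h_0\ge0$.

The factors of $O_s$ become $\frac43(|1\rangle+|2\rangle)$ and $\frac43(2|1\rangle-|2\rangle)$. Hence $|m_s|\le4m_0$ for $|s|\le2$, and

$$|\Gamma(s)-\bar\Gamma(s)|\le4\big[\Gamma(0)-\bar\Gamma(0)\big]\le8\varepsilon.$$

Finally, $\bar D=(d/N-1)/(d+1)\le1/N$. Thus $D\le1/N+8\varepsilon$. ∎
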